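\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\cp}{{\mathfrak c}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}
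\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tdim}{\mathfrak{tordim}}
\DeclareMathOperator{\tsig}{\mathfrak{torsign}}

\begin{document}

\title[Novikov - Shubin signatures for arbitrary groups]{Novikov - Shubin signatures for arbitrary fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber attached to an odd-dimensional manifold a linking form on its extended $L^2$ homology, and defined two signatures of this form when the coefficient category is superfinite. For coefficients in $\ell^2(\pi)$ this assumption forces $\pi$ to be virtually abelian. We remove it: in every von Neumann category, torsion Hermitian forms are classified by their positive and negative parts. We replace Farber's hyperbolicity theorem by an inequality which needs no vanishing assumption, and we show that the inequality is optimal. For every fundamental group, we identify the Novikov - Shubin signature with the one-sided spectral asymptotics at zero of the operator $*d$, and the torsion signature with a jump of the eta invariant.
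\end{abstract}

\maketitle

\section{\bf Introduction}

Two classical facts lie behind this paper. By Sylvester's law of inertia, a nondegenerate Hermitian form on $\C^n$ is classified by the numbers of its positive and negative squares. By an argument going back to Hantzsche \cite{Ha}, a closed 3-manifold embedded in $S^4$ has hyperbolic linking form.

M.~Farber \cite{F1}, \cite{F2} found $L^2$ analogues of both. Let $K$ be a closed oriented $(2q+1)$-manifold, and let $\E$ be a flat unitary bundle over $K$ with fiber in a von Neumann category $\CC$. He constructed a linking form $\LL$ on the torsion part of the extended homology $\HH_q(K;\E)$. For finite $\CC$ he split it into a positive part $\X_+$ and a negative part $\X_-$. He proved that these parts are unique if $\CC$ is {\it superfinite} \cite[Theorem 7.7]{F1}. In that case their capacities $(\cp_+,\cp_-)$ form the Novikov - Shubin signature, and the difference of their torsion dimensions is the torsion signature. He computed both for $\pi_1(K)=\Z$. He also proved that a separating hypersurface in a closed manifold $M^{2q}$ with $\HH_q(M;\E)=0$ has hyperbolic linking form \cite[Theorem 6.1]{F2}.

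Superfiniteness is a severe restriction. It fails for the fiber $\ell^2(\pi)$ whenever $\pi$ is not virtually abelian (Proposition \ref{super}). Our first result, Theorem \ref{inertia}, is the law of inertia with no assumption on $\CC$, not even finiteness: {\it the isomorphism types of $\X_+$ and $\X_-$ are invariants of the form, and they determine it.} So both signatures exist for all groups, and $\LL$ is hyperbolic if and only if $\X_+\simeq\X_-$.

Next we consider a separating hypersurface $W$ in an arbitrary closed oriented manifold $M^{2q}$, with $\CC$ finite. Let $\ZZ$ be the torsion part of the image of $\HH_q(M;\E)\to\HH_{q-1}(W;\E)$. Theorem \ref{hyp} shows that the linking form of $W$ is hyperbolic as soon as $\ZZ=0$, and that in general
$$\cp_\pm\le\cp_\mp+2\,\cp(\ZZ),\qquad |\tsig(W;\E)|\le\tdim\ZZ .$$
Both bounds are sharp. In fact, for $q\ge3$ we find all triples of real numbers which occur as $(\cp_+,\cp_-,\cp(\ZZ))$ (Theorem \ref{range}).

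Finally, we extend the computations from $\Z$ to all fundamental groups. Theorem \ref{analytic} identifies $\X_+$ and $\X_-$ with the spectrum of $*d$ just above and just below zero. It follows that the two one-sided spectral density functions of $*d$ on the universal cover are, separately, oriented homotopy invariants up to dilatation. For their sum this is the theorem of Gromov and Shubin \cite{GS}. A connection of this kind was announced as a future project in \cite{F1}; we know of no published proof. Theorem \ref{jump} shows, for every trace, that the torsion signature is a jump of the eta invariant, viewed as a function on the characters of the fundamental group.

Earlier ideas used in the proofs are credited where they appear.

\section{\bf Torsion forms and self-adjoint operators}

This section translates torsion Hermitian forms into unbounded operators. Here and in \S\ref{sinertia}, $\CC$ is any Hilbertian von Neumann category \cite[\S2.2]{F1}. We fix an admissible scalar product on each object.

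\subsection{Torsion objects}
A torsion object of the extended abelian category is $\X=(\alpha:A'\to A)$, where $\alpha$ has dense image. We may take $\alpha$ injective. The dual object is $\e(\X)=(\alpha^*:A\to A')$; by polar decomposition it is isomorphic to $\X$.

Let $\beta$ and $g$ be morphisms of $\CC$, with $\beta$ injective and $\im g\subset\im\beta$. Then $\beta^{-1}g$ is bounded by the closed graph theorem. It is a morphism, being the strong limit of $(\beta^*\beta+\delta)^{-1}\beta^*g$ as $\delta\to0$. Taking adjoints, we see that an operator $g\alpha^{-1}$, if bounded, extends to a morphism.

Hence $\X$ depends only on the subspace $\im\alpha$, and we write $\X=A/\im\alpha$. A morphism $[k]:A/\im\alpha\to B/\im\beta$ is given by $k:A\to B$ with $k(\im\alpha)\subset\im\beta$. It vanishes exactly when $\im k\subset\im\beta$.

\subsection{Forms}
A self-adjoint operator $T$ on an object $A$, possibly unbounded, is {\it affiliated} if its spectral projections $E_T(\cdot)$ are morphisms. All operators below are affiliated. Put $\alpha=(1+|T|)^{-1}$ and
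$$\X(T)=(\alpha:A\to A)=A/\Dom T,\qquad \LL_T=[T\alpha]:\X(T)\to\e(\X(T)).$$
Let $T_\pm$ be the restriction of $\pm T$ to $A_\pm=E_{\pm T}(0,\infty)A$, and let $\X_\pm(T)=\X(T_\pm)$.

\begin{lemma}\label{dict}
{\rm(a)} A morphism $[k]:\X(T)\to\X(S)$ pulls $\LL_S$ back to $\LL_T$ if and only if $k^*Sk-T$ is bounded on $\Dom T$. It pulls $\LL_S$ back to zero if and only if $k^*Sk$ is bounded on $\Dom T$.

{\rm(b)} Each $\LL_T$ is a nondegenerate Hermitian form, and every nondegenerate torsion Hermitian form is congruent to some $\LL_T$.
\end{lemma}

If $T=a^{-1}$ with $a$ bounded, then $\LL_T$ is the discriminant form of $a$. So for finite $\CC$, part (b) is \cite[Theorem 4.7]{F1}.

\begin{proof}
A form on $(\alpha:A'\to A)$ is given by $h:A\to A'$ with $h\alpha=\alpha^*g$ for some $g$. Its transpose is $[g^*]$. If the form is Hermitian, we replace $h$ by $(h+g^*)/2$, so that $\Phi=h\alpha$ becomes self-adjoint. Then the operator $T=h^*\alpha^{-1}$, with domain $\im\alpha$, is symmetric, and
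\begin{equation}\label{Phi}
(T\alpha x,\alpha y)=(\Phi x,y).
\end{equation}
The form vanishes iff $h=\alpha^*F$ for some $F$, that is, iff $T$ is bounded. If a form $[h']$ on $(\beta:B'\to B)$ has operator $S$, then its pullback along $[k]$ is $[(\beta^{-1}k\alpha)^*h'k]$, which has operator $k^*Sk$. This proves (a).

In particular $\LL_T$ does not change if we add $\sgn T$ to $T$, where $\sgn 0=1$. So $\LL_T=[\sgn T]$, which is an isomorphism. Conversely, let $[h]$ be an isomorphism. Applying its inverse, we see that $hy\in\im\alpha^*$ implies $y\in\im\alpha$. But $\Dom T^*=\{y: hy\in\im\alpha^*\}$, so $T$ is self-adjoint. Its graph is the image of the morphism $(\alpha,h^*)$. The projection onto the graph is therefore a morphism, and $T$ is affiliated.
\end{proof}

Adding $\sgn T$ to $T$, or adding a bounded orthogonal summand, changes neither $\LL_T$ nor $\X_\pm(T)$ up to isomorphism. Thus we may assume that $T$ has a bounded inverse.

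\subsection{Spectral projections}
For $\lambda>0$ put $e_T(\lambda)=E_T(1/\lambda,\infty)$. We write $\sim$ and $\precsim$ for Murray - von Neumann equivalence and subequivalence of projections.

\begin{proposition}\label{density}
Let $T,S\ge0$. If $\X(T)\simeq\X(S)$, then for some $C>1$ and $\lambda_0>0$
\begin{equation}\label{dil}
e_T(\lambda)\precsim e_S(C\lambda),\qquad e_S(\lambda)\precsim e_T(C\lambda)\qquad(0<\lambda\le\lambda_0).
\end{equation}
If $\CC$ is finite, the converse holds.
\end{proposition}

\begin{proof}
The first part is the usual argument, cf. \cite{GS}, \cite{F3}. Replace $T,S$ by $\max(T,1)$, $\max(S,1)$, and let $a,b$ be their inverses. Mutually inverse isomorphisms $[k]$, $[l]$ give $lb=al'$ and $1=lk+aF$ for some morphisms $l',F$. Let $x\in\im e_T(\lambda)$, where $2\lambda\|F\|\le1$. From $x=k^*l^*x+F^*ax$ we get $\|x\|\le2\|k\|\|l^*x\|$, and hence
$$\|bl^*x\|=\|l'^*ax\|\le2\lambda\|l'\|\|k\|\|l^*x\|.$$
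So $e_S(C\lambda)l^*$ is injective on $\im e_T(\lambda)$ when $C>2\|l'\|\|k\|$. This and the symmetric argument give (\ref{dil}).

Conversely, put $p_n=e_T(C^{-2n}\lambda_0)$ and $r_n=e_S(C^{-2n-1}\lambda_0)$. These projections decrease to zero, and $p_{n+1}\precsim r_n\precsim p_n$. In a finite von Neumann algebra, comparison of projections is decided by the center-valued trace. Hence there are $r_n'\sim r_n$ with $p_{n+1}\le r'_n\le p_n$, and $r'_n-r'_{n+1}\sim r_n-r_{n+1}$. Summing partial isometries, we obtain $U$ with $U^*U=r_0'$ and $Ur'_nU^*=r_n$ for all $n$. A vector $x$ lies in $\Dom T$ iff $\sum C^{4n}\|p_nx\|^2<\infty$, and here $p_n$ may be replaced by $r'_n$. The projections $r_n$ describe $\Dom S$ in the same way. So $[U]$ and $[U^*]$ are mutually inverse isomorphisms.
\end{proof}

\section{\bf The law of inertia}\label{sinertia}

\begin{theorem}\label{inertia}
In any Hilbertian von Neumann category, the forms $\LL_T$ and $\LL_S$ are congruent if and only if
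$$\X_+(T)\simeq\X_+(S)\quad\text{and}\quad\X_-(T)\simeq\X_-(S).$$
Thus congruence classes of nondegenerate torsion Hermitian forms correspond bijectively to pairs $(\X_+,\X_-)$ of isomorphism classes of torsion objects. A form is hyperbolic if and only if $\X_+\simeq\X_-$.
\end{theorem}

For superfinite categories, see \cite[Theorems 7.4, 7.7, 7.10]{F1}. For the algebra of all operators on a Hilbert space, related congruence problems were studied in \cite{FM}, and the dense subspaces $\im\alpha$ are the operator ranges of \cite{FW}.

The proof is given in subsection \ref{pinertia}, after three lemmas. The first is modelled on the stable congruence of lattices with isometric discriminant forms \cite{KP}; compare \cite[Theorem 4.8]{F1}.

\begin{lemma}\label{stable}
Let $T$ and $S$ act on $A$ and $B$ and have bounded inverses.

{\rm(a)} If $\X(T)\simeq\X(S)$, then some invertible morphism $G$ maps $\Dom(T\oplus1_B)$ onto $\Dom(S\oplus1_A)$.

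{\rm(b)} If $\LL_T$ and $\LL_S$ are congruent, then, after adding bounded invertible summands to $T$ and $S$, we have $T=G^*SG$ with $G$ invertible.
\end{lemma}

\begin{proof}
Let $[k]:\X(T)\to\X(S)$ have inverse $[l]$. The maps
\begin{align*}
G(x,y)&=(kx+(1-kl)y,\ ly-x),\\
G^{-1}(p,r)&=(lp+(lk-1)r,\ p+kr)
\end{align*}
are mutually inverse. They preserve the domains, because $\im(1-kl)\subset\Dom S$ and $\im(1-lk)\subset\Dom T$. This proves (a).

Suppose that $[k]$ is a congruence. Then $k^*Sk-T$ and $S(1-kl)$ are bounded. Writing $T,S$ for $T\oplus1_B$, $S\oplus1_A$, we get $G^*SG=T+c$ with $c$ bounded. Let $a=T^{-1}$. On $A^3$ make the invertible substitution
$$x'=x-az,\qquad y'=y+x',\qquad z'=z-cx'+\tfrac12cy'.$$
Then $x\in\Dom T$ iff $x'\in\Dom T$, and
$$(Tx,x)+(cy,y)+2\re(y,z)-(az,z)=((T+c)x',x')+2\re(y',z').$$
So $T\oplus\left(\begin{smallmatrix}c&1\\1&-a\end{smallmatrix}\right)$ is obtained from $S\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ by an invertible change of variables. The second operator has a bounded inverse, hence so does the first.
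\end{proof}

\begin{lemma}\label{patch}
Let $H$ and $H'=H+c$ be self-adjoint and bounded below, with $c$ bounded. Then some unitary morphism maps $\Dom e^H$ onto $\Dom e^{H'}$.
\end{lemma}

\begin{proof}
We may assume $H,H'\ge0$. Put $\epsilon=1/20$ and $R=20\|c\|+1$. For $r\ge0$ let $E=E_H[0,r)$, $E'=E_{H'}[r+R,\infty)$ and $x=E'E$. Then $H'x=xHE+E'cE$, so $(r+R)\|x\|\le r\|x\|+\|c\|$, and $\|x\|\le\epsilon$. This is the estimate of Davis and Kahan \cite{DK}. It also holds with $H$ and $H'$ exchanged.

For $j\ge0$ put
$$N_j=E_H[0,(2j+1)R),\qquad Q_j=E_{H'}[0,2jR),\qquad D_j=Q_{j+1}-Q_j .$$
By the estimate, the operator
$$(N_j-Q_j)(1-D_j)=(N_j-1)Q_j+N_j(1-Q_{j+1})$$
has norm at most $2\epsilon$. Hence $y_j=Q_j+D_jN_jD_j$ satisfies $\|y_j-N_j\|\le4\epsilon$. The spectrum of $y_j$ is then within $4\epsilon$ of $\{0,1\}$, and $N'_j=E_{y_j}(\frac12,\infty)$ satisfies
$$Q_j\le N'_j\le Q_{j+1},\qquad\|N'_j-N_j\|\le8\epsilon .$$
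Let $P_j=N_j-N_{j-1}$ and $P'_j=N'_j-N'_{j-1}$, where terms with index $-1$ are zero. These are two orthogonal decompositions of the identity. Since $\|P_j-P'_j\|\le16\epsilon<1$, we have $P_j\sim P_j'$. Summing partial isometries gives a unitary $U$ with $UP_jU^*=P'_j$.

A vector $\xi$ lies in $\Dom e^H$ iff $\sum e^{4jR}\|P_j\xi\|^2<\infty$. It lies in $\Dom e^{H'}$ iff $\sum e^{4jR}\|D_j\xi\|^2<\infty$. In the last sum $D_j$ may be replaced by $P'_j$, because $P'_j\le D_{j-1}+D_j$ and $D_j\le P'_j+P'_{j+1}$. So $U$ is as required.
\end{proof}

\begin{lemma}\label{congr}
Let $T=G^*SG$, where $G:A\to B$ is invertible and $S$ has a bounded inverse. Then $\X_\pm(T)\simeq\X_\pm(S)$.
\end{lemma}

\begin{proof}
It suffices to treat the positive parts. Since $G(\Dom T)=\Dom S$, the function
$$v(z)=|S|^zG|T|^{-z}$$
is uniformly bounded on the lines $\re z=0$ and $\re z=1$. Apply the three lines theorem to its matrix coefficients between vectors of bounded spectral support. It shows that $v(z)$ is a bounded, norm holomorphic, morphism-valued function on $0<\re z<1$. The same applies to its inverse $|T|^zG^{-1}|S|^{-z}$.

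For $v=v(1/2)$, the equation $T=G^*SG$ reads $v^*(\sgn S)v=\sgn T$. Inverting it gives $v(\sgn T)v^*=\sgn S$. Hence the corner $v_+:A_+\to B_+$ of $v$ satisfies $v_+^*v_+\ge1$ and $v_+v_+^*\ge1$. So $v_+$ is invertible, and $w=v_+(v_+^*v_+)^{-1/2}$ is unitary.

The path $S_+^{it}v_+T_+^{-it}$ is a corner of $v(\frac12+it)$, so it is smooth in norm. Its unitary part $S_+^{it}wT_+^{-it}$ is then smooth too. Put $H=w(\log T_+)w^*$ and $H'=\log S_+$. We have shown that the unitary path $u(t)=e^{itH'}e^{-itH}$ is smooth in norm. Write $u'(0)=ic$, with $c$ bounded and self-adjoint. Differentiating $e^{itH'}=u(t)e^{itH}$ on $\Dom H$ shows that $H'$ extends $H+c$. Both are self-adjoint, so $H'=H+c$. With $U$ from Lemma \ref{patch}, the unitary $Uw$ maps $\Dom T_+$ onto $\Dom S_+$.
\end{proof}

\subsection{Proof of Theorem \ref{inertia}}\label{pinertia}
Congruent forms have isomorphic parts, by Lemmas \ref{stable}(b) and \ref{congr}.

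For the converse, note that $\LL_T\simeq\LL_{T_+}\perp-\LL_{T_-}$. So it suffices to treat positive, boundedly invertible $T,S$ with $\X(T)\simeq\X(S)$. By Lemma \ref{stable}(a), after stabilizing and replacing $S$ by $G^*SG$, we may assume that $a=T^{-1}$ and $b=S^{-1}$ have the same image.

Write $x\asymp y$ if $C^{-1}y\le x\le Cy$ for some $C$. Since $b^{-1}a$ is bounded and invertible, $a^2\asymp b^2$. The square root is operator monotone, so $a\asymp b$, and then $m=(b^{1/2}ab^{1/2})^{1/2}\asymp b$. Therefore $m=b^{1/2}gb^{1/2}$ for a positive invertible morphism $g$ (the familiar geometric mean of $a$ and $b^{-1}$). Squaring gives $gbg=a$. Thus $T=g^{-1}Sg^{-1}$, and $[g^{-1}]$ is a congruence.

Every torsion object is $(\beta:B\to B)$ for a positive injective $\beta$, so all pairs $(\X_+,\X_-)$ occur. The hyperbolic form on $(\beta)\oplus\e(\beta)$ is the discriminant form of $\left(\begin{smallmatrix}0&\beta\\\beta&0\end{smallmatrix}\right)$, which is unitarily equivalent to $\beta\oplus-\beta$. This gives the last statement. \qed

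\subsection{Superfiniteness}
The superfiniteness condition of \cite{F1} is the analogue of finiteness for torsion objects: none of them may be isomorphic to a proper subobject of itself. It rarely holds.

\begin{proposition}\label{super}
Suppose that $\CC$ has an object $\M$ such that $\End(\M)$ is not a finite direct sum of algebras of types ${\rm I}_n$, $n<\infty$. Then there are torsion objects $\X$ and $\Y\ne0$ with $\X\simeq\X\oplus\Y$. This applies to $\M=\ell^2(\pi)$, with the group von Neumann algebra as $\End(\M)$, unless $\pi$ is virtually abelian.
\end{proposition}

\begin{proof}
By the type decomposition, there are mutually orthogonal nonzero projections $p_{n,j}$, where $n\ge2$ and $1\le j\le n$, with $p_{n,j}\sim p_{n,1}$. Let $\X$ be given by $\alpha=\sum2^{-j}p_{n,j}$ on the sum of their images. The terms with $j=n$ give a summand $\Y$, which is nonzero because $\alpha$ is not invertible there. The shift $j\mapsto j+1$ identifies the complementary summand with the summand $j\ge2$. The latter is all of $\X$, because $\alpha$ is invertible on the terms with $j=1$. The last statement follows from the theorem that the von Neumann algebra of $\pi$ is of type I only if $\pi$ is virtually abelian \cite{Ka}.
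\end{proof}

\section{\bf Signatures of odd-dimensional manifolds}

We can now define the two signatures without superfiniteness.

\subsection{}
Let $K$ be a closed oriented PL manifold of dimension $2q+1$, with fundamental group $\pi$. Let $\E$ be a flat unitary bundle with fiber $\M$ and monodromy in $\CC$. Denote by $\LL(K;\E)$ the linking form on the torsion part of $\HH_q(K;\E)$ \cite[Theorem 4.2]{F2}, multiplied by $-i$ if $q$ is even. It is nondegenerate and Hermitian. It is derived from Poincar\'e duality, so it depends only on the oriented homotopy type of $(K,\E)$. By Theorem \ref{inertia}, the same is true of its parts $\X_\pm(K;\E)$.

Now let $\CC$ be finite, with a nonnegative trace which need not be normal, and let $\dim$ denote the trace of a projection. For $\X=\X(T)$, $T\ge0$, put $F_\X(\lambda)=\dim e_T(\lambda)$. By Proposition \ref{density}, this function is well defined near zero up to dilatation of $\lambda$. The capacity and the torsion dimension \cite{F3}, \cite{F4} are
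$$\cp(\X)=\inf\{c>0:F_\X(\lambda)=O(\lambda^{1/c})\},\qquad\tdim\X=\lim_{\lambda\to0}F_\X(\lambda).$$
Write $F_\pm$ and $\cp_\pm$ for the density functions and capacities of $\X_\pm(K;\E)$. As in \cite{F2}, the pair $(\cp_+,\cp_-)$ is the {\it Novikov - Shubin signature}, and
$$\tsig(K;\E)=\tdim\X_+-\tdim\X_-$$
is the {\it torsion signature}. Theorem \ref{inertia} and Proposition \ref{density} give the following.

\begin{corollary}\label{complete}
Both signatures are oriented homotopy invariants, for every finite von Neumann category with a trace. Suppose that $\End(\M)$ is a finite factor with its standard trace; for example, $\M=\ell^2(\pi)$ and all nontrivial conjugacy classes of $\pi$ are infinite. Then the dilatation classes of $F_+$ and $F_-$ determine the linking form, and it is hyperbolic if and only if they coincide. \qed
\end{corollary}

\subsection{The positive index}
In a finite category, closed densely defined affiliated operators can be added and multiplied, taking closures, and they obey the rules of a $*$-algebra (Murray - von Neumann). For self-adjoint $x$ put $\ind x=\dim E_x(0,\infty)$. If $\LL(K;\E)\simeq\LL_T$, then
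\begin{equation}\label{Find}
F_\pm(\lambda)=\ind(\pm T-1/\lambda).
\end{equation}
We need the following form of the minimax principle.

\begin{lemma}\label{index}
If $x\le y$ then $\ind x\le\ind y$. For every $g$ we have $\ind(g^*xg)\le\ind x$. For every projection $e$ we have $\ind x\le\ind(exe)+\dim(1-e)$.
\end{lemma}

\begin{proof}
If $x\le z^*z$, then $E_x(0,\infty)\wedge\ker z=0$, so $E_x(0,\infty)$ is subequivalent to the support of $z$. Hence $\ind x$ is the least rank of an operator $z$ with $x\le z^*z$. This gives the first two statements. For the third, let $p=E_x(0,\infty)\wedge e$. Then $\dim p\ge\ind x-\dim(1-e)$, and $p(exe)p=pxp$ has index $\dim p$.
\end{proof}

For example, let $d$ be the boundary operator on $(q+1)$-chains of $K$, and let $h$ be the symmetric duality map on $q$-chains from \cite[\S4.4]{F2}. Both are matrices over $\Q[\pi]$. Put $\Phi=hd$ for odd $q$, and $\Phi=-ihd$ for even $q$. Then (\ref{Phi}), (\ref{Find}) and Lemma \ref{index} give a formula valid for every group:
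$$F_\pm(\lambda)=\ind(\pm\lambda\Phi-d^*d).$$

\section{\bf Hyperbolicity and separating hypersurfaces}

In this section $\CC$ is finite. Let $M$ be a closed oriented $2q$-manifold with a flat unitary bundle $\E$. Suppose that a closed hypersurface $W$ separates $M$ into $M_1$ and $M_2$. Let $\ZZ$ be the torsion part of the image of the Mayer - Vietoris homomorphism
$$\HH_q(M;\E)\to\HH_{q-1}(W;\E).$$
The symbols $F_\pm$ and $\cp_\pm$ now refer to $W$.

\begin{theorem}\label{hyp}
If $\ZZ=0$, then the linking form of $W$ is hyperbolic. In general there is $C>0$ such that, for every trace and all small $\lambda,\mu>0$,
\begin{equation}\label{two}
F_\pm(\lambda\mu^2/C)\le F_\mp(\lambda)+F_\ZZ(\mu).
\end{equation}
Consequently
\begin{equation}\label{ineq}
\cp_\pm\le\cp_\mp+2\,\cp(\ZZ),\qquad|\tsig(W;\E)|\le\tdim\ZZ .
\end{equation}
\end{theorem}

The torsion part of an object is a direct summand, so $\ZZ$ is a quotient of $\HH_q(M;\E)$. Capacity does not increase under quotients of torsion objects. Also, $\tdim\ZZ$ is the infimum of the dimensions of projective objects which map onto $\ZZ$ \cite[Proposition 2.3]{F4}. We obtain bounds in terms of $M$ alone.

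\begin{corollary}\label{ambient}
Let $P$ and $\mathcal T$ be the projective and torsion parts of $\HH_q(M;\E)$. Then $|\tsig(W;\E)|\le\dim P+\tdim\mathcal T$. If $P=0$, then $\cp_\pm\le\cp_\mp+2\,\cp(\mathcal T)$. \qed
\end{corollary}

The next theorem shows that these inequalities are optimal.

\begin{theorem}\label{range}
Let $q\ge3$. A triple $(c_+,c_-,z)$ of nonnegative real numbers equals $(\cp_+,\cp_-,\cp(\ZZ))$, for some $W\subset M^{2q}$, some bundle and some trace, if and only if
\begin{equation}\label{region}
\tfrac12|c_+-c_-|\le z\le\max\{c_+,c_-\}.
\end{equation}
When $z=\frac12|c_+-c_-|$, one can have $\HH_q(M;\E)\simeq\ZZ$. There are also examples with $\HH_q(M;\E)\simeq\ZZ$ and $\tsig(W;\E)=\tdim\ZZ=1$.
\end{theorem}

\subsection{Proof of Theorem \ref{hyp}}
Let $\X$ be the torsion part of $\HH_{q-1}(W;\E)$. Let $\Y_j\subset\X$ be the image of the torsion part of $\HH_q(M_j,W;\E)$. By \cite[Theorem 5.1 and its proof]{F2},
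$$\Y_j\subset\Y_j^\perp=\ker[\X\to\HH_{q-1}(M_j;\E)].$$
The Mayer - Vietoris sequence gives $\ZZ=\Y_1^\perp\cap\Y_2^\perp=(\Y_1+\Y_2)^\perp$. So $\ZZ$ is dual, and hence isomorphic, to
\begin{equation}\label{quot}
\ZZ'=\X/(\Y_1+\Y_2).
\end{equation}
If $\ZZ=0$, then $\Y_1+\Y_2=\X$ and $\Y_1\cap\Y_2\subset\ZZ=0$. Thus $\X$ is a direct sum of two isotropic subobjects, and the form is hyperbolic.

In general, write the form as $\LL_T$ with $\X=(\alpha:A\to A)$. Represent the inclusion of $\Y_j$ by $k_j:B_j\to A$. We add to $\Y_1$ the zero object $(1:A\to A)$, mapped to $\X$ by $\alpha$. After this the image of $k=(k_1,k_2):B_1\oplus B_2\to A$ contains $\im\alpha$, and $\ZZ'=A/\im k$.

By Lemma \ref{dict}(a), the diagonal blocks of $S=k^*Tk$ are bounded. So, with $J=1\oplus-1$, there is a constant $c$ such that
$$S+JSJ\le c .$$
Let $e=E_{kk^*}[\mu^2,\infty)$, so that $\dim(1-e)=F_{\ZZ'}(\mu)$. Put $g=k^*(kk^*)^{-1}e$ and $r=kJg$. Then
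$$kg=e,\qquad g^*g\le\mu^{-2}e,\qquad r^*r\le\|k\|^2\mu^{-2}e .$$
Therefore $eTe+r^*Tr=g^*(S+JSJ)g\le c\mu^{-2}e$. Taking $c>0$, $C=\|k\|^2+c$ and $\lambda\le1$, we get
$$e\Big(T-\frac{C}{\lambda\mu^2}\Big)e\ \le\ r^*\Big(-T-\frac1\lambda\Big)r .$$
By Lemma \ref{index} and (\ref{Find}),
$$F_+(\lambda\mu^2/C)\le F_-(\lambda)+F_{\ZZ'}(\mu).$$
The same argument applies to $-T$. By Proposition \ref{density}, we may replace $\ZZ'$ by $\ZZ$ after increasing $C$. This proves (\ref{two}).

Letting $\lambda,\mu\to0$ gives the second inequality in (\ref{ineq}). For the first, take $a>\cp_\mp$ and $b>\cp(\ZZ)$, and put $\lambda=x^a$, $\mu=x^b$. Then $F_\pm(x^{a+2b}/C)=O(x)$, so $\cp_\pm\le a+2b$. \qed

\subsection{Proof of Theorem \ref{range}}\label{prange}
The left inequality in (\ref{region}) is necessary by (\ref{ineq}). The right one is necessary by (\ref{quot}), since $\cp(\X)=\max\{\cp_+,\cp_-\}$. For sufficiency we may assume $c_+\ge c_-$. Put $\delta=(c_+-c_-)/2$.

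{\it The manifolds.} Let $\pi$ be the free group on $t_1,t_2,t_3$, and let $\epsilon=(-1)^q$. In $\Z[\pi]$ put
$$u=1-t_1,\qquad b=(1-t_2)+\epsilon(1-t_2^{-1}),\qquad b'=(1-t_3)+\epsilon(1-t_3^{-1}),$$
so that $\bar b=\epsilon b$ and $\bar b'=\epsilon b'$. Consider
$$\psi=\begin{pmatrix}0&ub&0\\0&b&0\\0&0&-b'\end{pmatrix},\qquad
\mathcal I=\psi+\epsilon\psi^*=\begin{pmatrix}0&ub&0\\b\bar u&2b&0\\0&0&-2b'\end{pmatrix}.$$
Start with the $2q$-ball with three orientable 1-handles. Wall's realization construction \cite[proof of Theorem 5.8]{W}, which does not require the form to be nonsingular, attaches three $q$-handles along null-homotopic spheres. It produces a manifold $V$ such that $\pi_q(V)=\Z[\pi]^3$, with basis $e_1,e_2,e_3$, has intersection form $\mathcal I$ and self-intersections $\psi(x,x)=\sum x_i\psi_{ij}\bar x_j$.

The classes $s_1=e_1$ and $s_2=e_1-ue_2$ satisfy $\psi(s_j,s_j)=0$. As $q\ge3$, each is represented by an embedded sphere $S_j$ with trivial normal bundle \cite[Theorem 5.2]{W}. Let $M_j$ be the result of surgery on $V$ along $S_j$. Put $W=\partial V$ and $M=M_1\cup_W-M_2$. All these manifolds have fundamental group $\pi$.

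{\it The bundle.} Let $\M=L^2(0,1)$, with $\End(\M)=L^\infty(0,1)$ and the Lebesgue integral as trace. Let $t_j$ act by the function $\exp(i\xi^{\gamma_j})$ of $\xi\in(0,1)$. Choose $\gamma_j\ge0$ so that
$$|u|\asymp\xi^{\delta},\qquad|b|\asymp\xi^{c_-},\qquad|b'|\asymp\xi^{z}.$$
The quotients $b/|b|$ and $b'/|b'|$ equal the same constant, $1$ or $-i$.

{\it The signature.} Since $\HH_{q-1}(V;\E)=0$, the linking form of $W$ is the discriminant form of $\mathcal I$ \cite[Corollary 5.3]{F2}. After division by the constant above, the eigenvalues of $\mathcal I$ are $|b|(1\pm\sqrt{1+|u|^2})$ and $-2|b'|$. One is positive, of order $\xi^{c_-}$. Two are negative, of orders $\xi^{c_+}$ and $\xi^z$. Multiplication by $\xi^c$ presents an object of capacity $c$, and $z\le c_+$. So, for one of the two orientations, the signature is $(c_+,c_-)$.

{\it The object $\ZZ$.} The exact sequence of the pair $(V,V-S_j)$ shows that $\HH_{q-1}(M_j;\E)$ is the cokernel of the map $\M^3\to\M$, $x\mapsto x\cdot s_j$. It also shows that $\HH_q(M_j;\E)$ is the kernel of this map modulo $\M s_j$. Here
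\begin{equation}\label{dots}
x\cdot s_1=x_2b\bar u,\qquad x\cdot s_2=-(x_1u+x_2)b\bar u .
\end{equation}
Identify $\HH_q(V,W;\E)$ with $\M^3$ by the coordinates $y_i=y\cdot e_i$. Then $\HH_{q-1}(W;\E)$ is the quotient of $\M^3$ by the vectors
\begin{equation}\label{rel}
(x_2b\bar u,\ (x_1u+2x_2)b,\ -2x_3b').
\end{equation}
Its map to $\HH_{q-1}(M_j;\E)$ is $y\mapsto\pm y\cdot s_j$. So $y$ lies in both kernels iff $y_1$ and $y_1-y_2\bar u$ belong to $\M b\bar u$. This means that $y_1=w_1b\bar u$ and $y_2=w_2b$. In the coordinates $(w_1,w_2,y_3)$, the relations (\ref{rel}) become $(x_2,\,x_1u+2x_2,\,-2x_3b')$. Hence
$$\ZZ\simeq\M/\M u\oplus\M/\M b',\qquad\cp(\ZZ)=\max\{\delta,z\}=z .$$

If $z=\delta$, omit the third $q$-handle. The triple does not change. By (\ref{dots}) we now have $\HH_q(M_j;\E)=0$, so $\HH_q(M;\E)\simeq\ZZ$. Finally, in this last example take $c_-=0<c_+$, and use the trace $f\mapsto\Lim_n n\int_0^{1/n}f$, where $\Lim$ is a Banach limit. Then $\X_-=0$ and $\tdim\X_+=\tdim\ZZ=1$. \qed

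\subsection{Remark}
Theorem \ref{range} allows the bundle to vary. We do not determine the range for the bundle $\ell^2(\pi)$ alone, nor for $q\le2$. Unequal capacities do occur with coefficients in $\ell^2(\pi)$ for free $\pi$. For even $q\ge4$, attach in subsection \ref{prange} a single $q$-handle, with $\psi=2-t_1-t_1^{-1}$. The linking form of $\partial V$ is the discriminant form of $2\psi$. The spectral measure of $t_1$ is Haar measure, so the signature is $(2,0)$, up to orientation.

\section{\bf The spectrum of $*d$ near zero}

In this section we compute the linking form analytically. Here we need Theorem \ref{inertia} for a category which is not finite.

\subsection{}
Let $K$ be a closed oriented Riemannian manifold of dimension $n=2q+1$, with a smooth triangulation. Let $\E$ be a flat unitary bundle with fiber $\M$, and put $\A=\End(\M)$. Let $\widehat\CC$ be the category of normal Hilbert representations of the commutant of $\A$. The direct summands of the powers $\M^m$ form a full subcategory of both $\CC$ and $\widehat\CC$. The spaces $L^2\Omega^j(K;\E)$ are also objects of $\widehat\CC$. On $L^2\Omega^q(K;\E)$ consider
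$$D=\kappa\,{*d},$$
where $\kappa=\pm1$ for odd $q$ and $\kappa=\pm i$ for even $q$. The sign depends only on $q$ and on the sign conventions for Poincar\'e duality; it is fixed in the proof below. The operator $D$ is the middle-degree part of the odd signature operator of \cite{APS}. It is self-adjoint on the maximal domain of $d$, in which smooth forms are dense. We denote by $D^{-1}$ its inverse on $(\ker D)^\perp$.

\begin{theorem}\label{analytic}
The linking form $\LL(K;\E)$ is congruent over $\widehat\CC$ to $\LL_{D^{-1}}$. Hence $\X_\pm(K;\E)\simeq\X_\pm(D^{-1})$. If $\LL(K;\E)\simeq\LL_T$, then for some $C$ and all small $\lambda$
\begin{equation}\label{comp}
e_{\pm T}(\lambda/C)\precsim E_{\pm D}(0,\lambda)\precsim e_{\pm T}(C\lambda).
\end{equation}
\end{theorem}

Taking $\M=\ell^2(\pi)$, we obtain the following.

\begin{corollary}
Let $N_\pm(\lambda)$ be the von Neumann dimension of the spectral subspace of $\pm D$ for the interval $(0,\lambda)$, on the universal cover of $K$. Then $N_\pm$ and $F_\pm$ agree near zero up to dilatation. In particular, the dilatation classes of $N_+$ and of $N_-$ are oriented homotopy invariants, and
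$$\frac1{\cp_\pm}=\liminf_{\lambda\to0}\frac{\log N_\pm(\lambda)}{\log\lambda}.$$
\end{corollary}

\subsection{Proof of Theorem \ref{analytic}}
We compare the simplicial and de Rham complexes in the standard way, cf. \cite{Do}, \cite[\S7]{F3}, \cite{HR}. Let $C^*=C^*(K;\E)$. Let $\Omega^*$ be the complex of maximal domains of $d$ in $L^2\Omega^*(K;\E)$, with the graph norms. The Whitney map $\omega:C^*\to\Omega^*$ is a chain map in $\widehat\CC$.

{\it Step 1: $\omega$ is a homotopy equivalence.} Cover $K$ by the open stars of the vertices. Their intersections are the open stars $U_\sigma$ of the simplices, and $\omega$ maps $C^*(\overline{U}_\sigma;\E)$ to the complex $\Omega^*$ of $U_\sigma$. Both complexes have cohomology $\M$, concentrated in degree zero. For the second this is the $L^2$ Poincar\'e lemma \cite{IL} tensored with $\M$, since $U_\sigma$ is bi-Lipschitz to a ball.

Both augmented \v Cech complexes are exact. For forms this follows from a partition of unity. For cochains, the summand of the \v Cech complex belonging to a simplex is the augmented cochain complex of its closed star, which is contractible. So $\omega$ induces an isomorphism on cohomology, taken in the category of vector spaces. Its cone is then an exact complex of Hilbert spaces, and orthogonal complements give a contraction in $\widehat\CC$.

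{\it Step 2: the pairings.} Let $P:C^j\times C^{n-j}\to\C$ be a bounded sesquilinear pairing compatible with $d$. It defines a form $[h]$ on the torsion object $\overline{dC^q}/dC^q$, with $(h\,dx,y)=P(dx,y)$. A chain homotopy changes $P(dx,y)$ by $Q(dx,dy)$ with $Q$ bounded, so it does not change $[h]$.

The linking form of \cite{F2} arises in the same way from the duality map $\phi:C_*\to C^{n-*}$. Cap product with $[K]$ is a homotopy inverse of $\phi$, so it pulls $\phi$ back to a pairing homotopic to $\langle x\cup y,[K]\rangle$, up to sign. This pairing is in turn homotopic to $\int_K\omega x\wedge\omega y$. (Both products include the scalar product of $\E$.) Indeed, both pairings come from equivariant diagonal approximations of the real chain complex of the universal cover which are carried by the simplices, and the acyclic carrier theorem applies.

Thus, for one choice of the sign of $\kappa$, the form $\LL(K;\E)$ is congruent to the form on $\overline{dC^q}/dC^q$ whose operator (\ref{Phi}) is given by
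$$(T\,dx,dy)=\kappa\int_K d\omega x\wedge\omega y=(D\omega x,\omega y).$$

{\it Step 3.} The unitary $\kappa*$ maps $\overline{d\Omega^q}$ onto $(\ker D)^\perp$, and $d\Omega^q$ onto $\Dom D^{-1}$. By Step 1, $k=\kappa*\omega$ therefore induces an isomorphism $\X(T)\to\X(D^{-1})$. Since $k\,dx=D\omega x$, we have
$$(D^{-1}k\,dx,k\,dy)=(\omega x,D\omega y)=(T\,dx,dy).$$
By Lemma \ref{dict}(a), $[k]$ is a congruence. Theorem \ref{inertia} and Proposition \ref{density}, applied in $\widehat\CC$, give the remaining statements. \qed

\section{\bf The torsion signature and the eta invariant}

For $\pi=\Z$, Farber expressed the torsion signature through the Blanchfield form \cite[Theorem 8.1]{F2}. He noted that the same numbers describe the jumps of the eta invariant in \cite{FL}. In this section we show that the relation with the eta invariant holds for all groups and all traces.

\subsection{Eta invariants of characters}
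We keep the notation of the previous section. A {\it character} of $\pi$ is a positive definite class function $\chi$ with $\chi(1)=1$. A tracial state $\tau$ on $\A$, composed with the monodromy, gives a character. By the GNS construction, every character arises from a normal tracial state for some bundle.

A normal $\tau$ induces a trace $\Tr_\tau$ on the endomorphisms of $L^2\Omega^q(K;\E)$. If $\Delta$ is the Laplacian, then $De^{-tD^2}=De^{-t\Delta}$, and
$$\Tr_\tau(De^{-tD^2})=\sum_{g\in\pi}\chi(g)k_t(g).$$
Here $k_t(g)$ is the integral, over a fundamental domain, of the pointwise trace of the kernel of $De^{-t\Delta}$ on the universal cover, taken between a point and its translate by $g$. We use two standard estimates: for each $s>0$,
\begin{equation}\label{heat}
\sup_{0<t\le s}\sum_g|k_t(g)|<\infty,\qquad C'=\sup_\tau\Tr_\tau e^{-\Delta}<\infty .
\end{equation}
The bound on $k_t(1)$ is the local regularity theorem of \cite{BF} for the odd signature operator, whose other components change the degree and do not contribute to the trace. The rest follows from Gaussian bounds for the heat kernel and its derivatives, cf. \cite{Lo}. Put
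$$\eta_\chi(K)=\frac1{\Gamma(1/2)}\int_0^\infty t^{-1/2}\sum_g\chi(g)k_t(g)\,dt .$$
Convergence at infinity follows from (\ref{tail}) below. Up to the choice of sign, for the normalized character of a finite dimensional representation this is the eta invariant of \cite{APS} divided by the rank. For the regular character it is the $L^2$ eta invariant of \cite{CG}.

\subsection{}
Let $\A$ be finite. Let $(\tau_i)_{i\in I}$ be normal tracial states on $\A$, and let $\Lim$ be a state on $\ell^\infty(I)$, such as a Banach limit or the limit along an ultrafilter. Then $\tau=\Lim\tau_i$ is a tracial state. The non-normal traces used for $\pi=\Z$ in \cite{F2} have this form. In fact all tracial states do: they factor through the center-valued trace, and normal states are weak$^*$ dense among the states of the center.

\begin{theorem}\label{jump}
Let $\chi_i$ and $\chi$ be the characters of $\tau_i$ and $\tau$. Then the torsion signature with respect to $\tau$ is
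$$\tsig_\tau(K;\E)=\Lim\eta_{\chi_i}(K)-\eta_\chi(K).$$
\end{theorem}

For Betti numbers, the analogous correction term was found in \cite{F4}. The splitting of the eta integral used below comes from the approximation arguments of \cite{CG} and \cite{LS}, in which the correction vanishes.

\begin{proof}
Fix $s\ge1$, and let $\eta^s_\chi$ be the part of the integral over $(0,s]$. By (\ref{heat}), it is the pairing of $\chi$ with an element of $\ell^1(\pi)$. Hence $\Lim\eta^s_{\chi_i}=\eta^s_\chi$.

Put $N^i_\pm(\lambda)=\Tr_{\tau_i}E_{\pm D}(0,\lambda)$. By the spectral theorem,
\begin{equation}\label{tail}
\eta_{\chi_i}-\eta^s_{\chi_i}=R^i_+(s)-R^i_-(s),\qquad R^i_\pm(s)=\int_0^\infty\erfc(\sqrt s\,x)\,dN^i_\pm(x).
\end{equation}
The complementary error function $\erfc$ decreases, $\erfc(0)=1$, and $\erfc(x)\le e^{-x^2}$ for $x\ge0$. In particular $0\le R^i_\pm(s)\le C'$.

Write $\LL(K;\E)\simeq\LL_T$, with $T$ acting on a summand of some $\M^m$. Let $F^i_\pm(\lambda)$ and $F_\pm(\lambda)$ be the traces of $e_{\pm T}(\lambda)$ with respect to $\tau_i$ and $\tau$. This projection is a finite matrix over $\A$, so $\Lim F^i_\pm(\lambda)=F_\pm(\lambda)$. Relation (\ref{comp}) involves no trace, and so it holds with the same constants for all $i$. Splitting the integral in (\ref{tail}) at a small $\lambda$, we obtain
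$$\erfc(\sqrt s\,\lambda)\,F^i_\pm(\lambda/C)\le R^i_\pm(s)\le F^i_\pm(C\lambda)+C'e^{-(s-1)\lambda^2}.$$
Apply $\Lim$. On the left, let $\lambda\to0$ with $s$ fixed. On the right, let $s\to\infty$ and then $\lambda\to0$. This gives
$$\lim_{s\to\infty}\Lim R^i_\pm(s)=\tdim_\tau\X_\pm(K;\E).$$
Since $\eta^s_\chi\to\eta_\chi(K)$ as $s\to\infty$, the theorem follows from (\ref{tail}).
\end{proof}

As a consequence, the homotopy invariance of the jumps, proved in \cite{FL} for families of finite dimensional representations, holds on the whole space of characters.

\begin{corollary}
If $K$ and $K'$ are oriented homotopy equivalent, then $\chi\mapsto\eta_\chi(K)-\eta_\chi(K')$ is continuous for pointwise convergence of characters.
\end{corollary}

\begin{proof}
Let $\chi_n\to\chi$. Let $\A$ be the product of the GNS von Neumann algebras of the $\chi_n$, with the coordinate traces $\tau_n$. Let $\Lim$ be the limit along a free ultrafilter. By Corollary \ref{complete}, $K$ and $K'$ have the same torsion signature. By Theorem \ref{jump}, the difference $\eta_{\chi_n}(K)-\eta_{\chi_n}(K')$ tends to $\eta_\chi(K)-\eta_\chi(K')$ along every free ultrafilter. Hence it converges to this value.
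\end{proof}

\end{document}
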